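\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\CRIS}{\mathrm{CRIS}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
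\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Sharp theorems on log crystalline direct images]{Sharp boundedness, base change, and perfectness for log crystalline higher direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite type morphism of fine log schemes, we determine the largest degree in which a quasi-coherent crystal can have a nonzero crystalline higher direct image. For a proper morphism it is the relative dimension of the log tangent scheme. We show that base change on the big crystalline site needs no hypothesis on the coefficients. We also prove that a morphism of finite presentation universally preserves perfect complexes if and only if it is smooth, integral, and proper modulo the PD-ideal of the base.
\end{abstract}

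\maketitle

\section{Introduction}

The purpose of this article is to find the sharp form of three basic theorems on crystalline higher direct images between fine log schemes: boundedness, base change, and perfectness.

For schemes these theorems go back to Berthelot \cite{Ber}. Kato \cite{Kato} extended the crystalline site to log schemes, and cases of the theorems were then treated in \cite{Fal,NS,Bei}. The most general statements known to us are due to Du, Moon, and Shimizu \cite[Thm.~1.1]{DMS}. They prove that the higher direct images of quasi-coherent crystals under a quasi-separated morphism of finite type vanish in large degrees. They also prove base change for flat quasi-coherent crystals and smooth integral qcqs morphisms, and they show that a smooth integral proper morphism takes finite locally free crystals to perfect complexes. Three questions remain. In which degree does the vanishing begin? Which hypotheses does base change need? Which morphisms preserve perfect complexes?

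To state the answers, fix a fine log PD-scheme $\Sigma^\sharp=(\Sigma,M_\Sigma,\cJ_\Sigma,\gamma_\Sigma)$ and an integer $n\geq1$ with $p^n\cO_\Sigma=0$. A log $\Sigma^\sharp$-scheme is a log scheme over $\Sigma$ to which $\gamma_\Sigma$ extends. We use the big site $(X/\Sigma)_\CRIS$ of \cite[Def.~3.2]{DMS}. Its objects $(V,Q)$ are the exact PD-thickenings $V\hookrightarrow Q$ over $\Sigma^\sharp$ of arbitrary strict $X$-schemes $V$, and its topology is the \'etale one.

For a qcqs scheme $C$, let $\cd(C)$ be the largest degree in which some quasi-coherent module on $C$ has nonzero cohomology, with $\cd(\emptyset)=-\infty$. For a qcqs morphism $C\to Y$, let $\cd(C/Y)$ be the supremum of $\cd(C\times_YY')$ over the affine opens $Y'\subset Y$. If $f\colon X\to Y$ is quasi-separated of finite type, put
\[
e(x)=\dim_{k(x)}\omega^1_{X/Y}\otimes k(x),\qquad X_{\geq j}=\{x\in X: e(x)\geq j\}.
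\]
We regard $X_{\geq j}$ as a reduced closed subscheme of $X$, and we define
\[
r(f)=\max_{j\geq0}\bigl(j+\cd(X_{\geq j}/Y)\bigr).
\]

\begin{thm}\label{thm:main}
Let $f\colon X\to Y$ be a morphism of fine log $\Sigma^\sharp$-schemes.
\begin{enumerate}
\item (Exact bound: Theorem~\ref{thm:bound}) Suppose that $Y$ is quasi-compact and that $f$ is quasi-separated of finite type. Then $R^qf_{\CRIS,*}\cE=0$ for all $q>r(f)$ and all quasi-coherent $\cO_{X/\Sigma}$-modules $\cE$. If $Y$ is also quasi-separated and $X\neq\emptyset$, then $R^{r(f)}f_{\CRIS,*}\cE\neq0$ for some such $\cE$.
\item (Base change: Theorem~\ref{thm:bc}) Let $g\colon Y'\to Y$ lie over $\Sigma'^\sharp\to\Sigma^\sharp$, and let $f'$ and $g'$ be the projections of $X\times_YY'$ to $Y'$ and $X$. Suppose that $f$ is integral, and that either $f$ is smooth or $\cJ_{\Sigma'}\cO_{Y'}=\cJ_\Sigma\cO_{Y'}$. Then
\[
g_\CRIS^*Rf_{\CRIS,*}\cF\longrightarrow Rf'_{\CRIS,*}g'^*_\CRIS\cF
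\]
is a quasi-isomorphism for every bounded below complex $\cF$ of abelian sheaves. Conversely, a smooth $f$ with this property for all $g$ and $\cF$ is integral.
\item (Perfectness: Theorems~\ref{thm:perf} and \ref{thm:converse}) If $f$ is of finite presentation, the following are equivalent:
\begin{enumerate}
\item the reduction of $f$ modulo $\cJ_\Sigma$ is smooth, integral, and proper;
\item for every morphism $Y'\to Y$ of fine log $\Sigma^\sharp$-schemes, $Rf'_{\CRIS,*}$ takes perfect complexes to perfect complexes.
\end{enumerate}
\end{enumerate}
Part (1) and the implication (a)$\Rightarrow$(b) also hold for the small sites.
\end{thm}

For proper $f$, the number $r(f)$ is the largest dimension of a fiber of the log tangent scheme $\Spec_X\Sym\omega^1_{X/Y}\to Y$. For affine $f$ it is $\max_xe(x)$ (Corollary~\ref{cor:values}).

\begin{rem}\hfill
\begin{enumerate}
\item The bound in \cite[\S7]{DMS} depends on auxiliary \'etale covers and embeddings. The bound $2d$ for smooth proper schemes of relative dimension $d$ is classical. Our upper bound generalizes an observation of de Jong, recorded in \cite[\S3.1]{Bh}: a nodal curve has no crystalline $H^3$, because the sheaf of local crystalline $H^2$ is supported at the nodes. We know of no earlier formula for the exact bound, even for trivial log structures.
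\item Part (2) removes flatness, quasi-coherence, and the qcqs hypothesis from \cite[Thm.~1.1(2)]{DMS}. It also removes smoothness when, for instance, $\Sigma'^\sharp=\Sigma^\sharp$. The direct implication is elementary and amounts to changing the log structure on a fixed scheme; compare \cite[\S1.11]{Bei}. It is special to the big site, since derived base change on the small site can fail for singular schemes \cite[\S3]{BdJ}.
\item The implication (a)$\Rightarrow$(b) extends \cite[Thm.~1.1(3)]{DMS} from finite locally free modules to perfect complexes, using the same idea of Faltings \cite{Fal}. The converse appears to be new. The closest results we know are Bhatt's theorem that certain isolated lci singularities force infinitely generated crystalline cohomology \cite{Bh} and, for coherent cohomology, the work of Lipman and Neeman \cite{LN}. The base changes in (b) cannot be omitted (Remark~\ref{rem:blowup}).
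\end{enumerate}
\end{rem}

We now describe the proofs. Write $u$ for the projection from a crystalline topos to the \'etale topos. A ghost map makes $R^ju_*\cE$ a quasi-coherent module over the Witt vectors of $X$, and embeddings of minimal dimension show that it is supported on $X_{\geq j}$. This gives the upper bound. For the lower bound, the difficulty is that a class in $H^c(R^ju_*\cE)$ could be killed by a differential coming from the smaller strata. We exclude this by constructing a morphism from the whole complex $Ru_*\cE$ to a sheaf placed in degree $j$. It comes from the Verschiebung of divided power algebras, and is modeled on Mochizuki's description of the $p$-curvature \cite[\S1.2]{OV}.

For the converse in (3), the ghost map supplies enough perfect complexes to localize the question on $X$. At a non-smooth point $x$, the sheaf $R^{e(x)}u_*\cO$ has an infinite-dimensional fiber. Properness then follows from the valuative criterion. A failure of integrality is detected on a first-order thickening of a suitable log point.

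Sections~\ref{sec:local} and \ref{sec:cd} are preparatory. Parts (1) and (2) are proved in \S\ref{sec:bound} and \S\ref{sec:bc}, and the two implications in (3) in \S\ref{sec:perf} and \S\ref{sec:converse}.

\medskip
\noindent\textbf{Conventions}.
Log schemes are fine and are denoted by single letters. Their fiber products are taken in the fine category. The words \emph{smooth} and \emph{integral} have the logarithmic meaning of \cite{Kato}, whereas an \'etale $X$-scheme is understood to be strict over $X$. We put $\overline M_X=M_X/\cO_X^\times$. The definition of the big site makes sense even if the divided powers of the base do not extend to the log scheme, and we allow this for fiber products. Quasi-coherent modules on a crystalline site are the crystals with quasi-coherent values \cite[Prop.~3.9]{DMS}. The letter $F$ denotes the absolute Frobenius.

\section{Local computations}\label{sec:local}

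Fix $f\colon X\to Y$ and an affine object $(U,T)$ of $(Y/\Sigma)_\CRIS$. Let $T^\sharp$ be $T$ with the PD-ideal $\cJ_T+\cJ_\Sigma\cO_T$, where $\cJ_T$ is the ideal of $U$. Let $S\subset U$ be the closed subscheme defined by this PD-ideal. Crystalline sites over $T$ are taken relative to $T^\sharp$. If $\pi_{X_U/T}$ is the composite of $u$ with the projection to $T_\et$, then
\begin{equation}\label{eq:value}
(Rf_{\CRIS,*}\cF)_T=R\pi_{X_U/T,*}\cF
\end{equation}
by \cite[Lem.~5.9]{DMS}. The same formula holds on the small site, and $Ru_*\cF$ depends only on the restriction of $\cF$ to the small site \cite[Rem.~5.4]{DMS}.

Call a complex of $\cO$-modules \emph{admissible} if it is locally quasi-isomorphic to a bounded complex of quasi-coherent modules. If $\cE$ is perfect, then $\cE$ and $\cE\Lt_\cO\cO/p$ are admissible. For admissible $\cF$ we may replace $X_U$ by $X_S$ in $Ru_*\cF$ and in \eqref{eq:value}. Indeed, direct image along $X_S\to X_U$ is the exact functor whose value on $(V,Q)$ is the value on $(V_S,Q)$, and a crystal has the same value on these two objects.

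\begin{lem}\label{lem:local}
Let $V$ be a log $T^\sharp$-scheme and $V\hookrightarrow Z$ a closed immersion into a smooth log scheme over $T$. Let $D(\nu)$ be the PD-envelope of $V$ in $Z^{\nu+1}$, and put $D=D(0)$.
\begin{enumerate}
\item The object $(V,D)$ covers the final object, and its $(\nu+1)$-fold product is $(V,D(\nu))$. For a bounded below complex $\cF$ of abelian sheaves, $Ru_*\cF$ is the \v{C}ech--Alexander complex $\cF_{D(\bullet)}$.
\item Suppose that $\dlog t_1,\dots,\dlog t_e$ is a basis of $\omega^1_{Z/T}$. If $(V',Q)$ maps to $(V,D)$, their product is the thickening of $V'$ with structure sheaf the PD-polynomial algebra $\cO_Q\langle\xi_1,\dots,\xi_e\rangle$. Here $1+\xi_i$ is the ratio of the two pullbacks of $t_i$.
\item If $\cF$ is admissible, then $Ru_*\cF$ has a locally finite $u_*\cO$-linear filtration, functorial in all the data, with graded pieces $\cF_D\otimes\omega^i_{Z/T}[-i]$. If $\cF$ is a quasi-coherent module, then $Ru_*\cF$ is the de Rham complex $\cF_D\otimes\omega^\bullet_{Z/T}$.
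\end{enumerate}
\end{lem}

\begin{proof}
This is the standard theory of \cite[\S6]{Kato} and \cite[\S6]{DMS}. We recall the argument, since we need complexes and do not assume that $Z$ is flat over $T$.

By smoothness, every thickening maps locally to $Z$, and hence to $D$. The $t_i$ define a log \'etale morphism from $Z$ to log affine space. So once one map $Q\to Z$ is fixed, the maps to $Z$ from a thickening over $Q$ correspond bijectively to the tuples of ratios $1+\xi_i$. This gives (2). Part (1) follows from the universal property of $D(\nu)$ and cohomological descent.

Let $\iota$ be the localization morphism at $(V,D)$. By (2), $\iota_*$ is exact, and $u_*\iota_*$ is evaluation on $D$. Let $\cL^i$ be the image under $\iota_*$ of the module $Q\mapsto\cO_Q\otimes\omega^i_{Z/T}$. These modules form the linearized de Rham complex. Since $d\xi_i=(1+\xi_i)\dlog t_i$, its value on $Q$ is locally the PD de Rham complex of $\cO_Q\langle\xi_1,\dots,\xi_e\rangle$ over $\cO_Q$. Thus $\cL^\bullet$ is a locally bounded resolution of $\cO$ by flat modules, and $\cF\cong\cF\otimes\cL^\bullet$.

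By (2), the map $\cF\otimes\cL^i\to\iota_*(\iota^*\cF\otimes\omega^i_{Z/T})$ is an isomorphism for quasi-coherent $\cF$. It is therefore a quasi-isomorphism for admissible $\cF$. The stupid filtration of $\cL^\bullet$ now gives (3).
\end{proof}

\begin{lem}\label{lem:minimal}
Suppose that $f$ is locally of finite type. Let $x\in X_S$ and $e=e(x)$. There are an affine \'etale neighborhood $(V,v)$ of $x$ and an exact closed immersion $V\hookrightarrow Z$, with ideal $I$, such that $Z$ is smooth over $T$ and $\omega^1_{Z/T}$ has a basis $\dlog t_1,\dots,\dlog t_e$. For every $g\in I$, the form $dg$ vanishes at $v$.
\end{lem}

\begin{proof}
\'Etale locally there is a closed immersion into a smooth log scheme $Z'$, and we can make it exact by \cite[Prop.~4.10]{Kato}. Let $I'$ be its ideal. The kernel of $\omega^1_{Z'/T}\otimes k(v)\to\omega^1_{V/T}\otimes k(v)$ is spanned by $dI'$. Choose elements of $I'$ whose differentials form a basis of this kernel. By the Jacobian criterion \cite[Thm.~IV.3.2.2]{Og}, they define a strict closed subscheme $Z\subset Z'$ that is smooth near $v$. By construction $\omega^1_{Z/T}\otimes k(v)=\omega^1_{V/T}\otimes k(v)$, and all the assertions follow after shrinking.
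\end{proof}

The ghost map used below is familiar from de Rham--Witt theory \cite[III.1]{IR}.

\begin{construction}\label{con:theta}
Let $\bar X\subset X$ and $\bar Y\subset Y$ be defined by the nil ideal $(p,\cJ_\Sigma)$. Let $(V,Q)$ be an object of $(X/\Sigma)_\CRIS$. Every section of the ideal of $\bar V$ in $Q$ has its $p$th power in $p\cO_Q$. Thus, if $\tilde a\in\cO_Q$ lifts $a\in\cO_{\bar V}$ and $s\geq1$, then $\tilde a^{p^s}$ is well defined modulo $p^s$. We get a ring homomorphism
\[
\theta\colon W_n(\cO_{\bar V})\to\cO_Q,\qquad(a_0,\dots,a_{n-1})\mapsto\sum_{i<n}p^i\tilde a_i^{\,p^{n-i}},
\]
and hence compatible morphisms of schemes $\theta\colon Q\to W_n(\bar X)$. Pullback along them takes a quasi-coherent module $N$ on $W_n(\bar X)$ to a quasi-coherent $\cO_{X/\Sigma}$-module $\theta^*N$. It takes a perfect complex $G$ to a perfect complex $L\theta^*G$.

Apply the same construction to $(U,T)$ and define the scheme
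\[
\cX_T=W_n(\bar X)\times_{W_n(\bar Y),\theta}T.
\]
Every thickening in $(X_S/T)_\CRIS$ maps functorially to $\cX_T$. Up to nil immersions, $X_S\to\cX_T$ is the $n$th relative Frobenius, so it is a universal homeomorphism. We identify the two \'etale sites. Then $u$ is a morphism of ringed topoi with target $\cX_{T,\et}$.
\end{construction}

\begin{prop}\label{prop:support}
Suppose that $f$ is locally of finite type and that $\cE$ is quasi-coherent. Then $R^ju_{X_S/T,*}\cE$ is a quasi-coherent $\cO_{\cX_T}$-module supported on the inverse image of $X_{\geq j}$.
\end{prop}

\begin{proof}
Take $V\hookrightarrow Z$ as in Lemma~\ref{lem:minimal}. Each $D(\nu)$ maps by a universal homeomorphism, hence by an affine morphism, to the \'etale $\cX_T$-scheme corresponding to $V$. So $\cE_{D(\bullet)}$ is a complex of quasi-coherent modules on that scheme, with linear differentials. This proves quasi-coherence. The de Rham complex shows that $R^ju_*\cE$ vanishes on $V$ for $j>e(x)$.
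\end{proof}

\section{Quasi-coherent cohomological dimension}\label{sec:cd}

If $C'\to C$ is affine, then $\cd(C')\leq\cd(C)$. Consequently $\cd(C/Y)$ can be computed on any one affine open cover of $Y$, and it is finite when $Y$ is quasi-compact.

The two lemmas below are well known for Noetherian schemes; the second is a form of Gruson's theorem \cite[Thm.~4.1]{Va}. We prove them without that hypothesis.

\begin{lem}\label{lem:red}
Let $Z$ be a qcqs scheme on which $p$ is nilpotent, and let $N$ be a quasi-coherent module supported on a reduced closed subscheme $C$. Then $H^q(Z,N)=0$ for $q>\cd(C)$.
\end{lem}

\begin{proof}
Cohomology commutes with filtered colimits, so we may assume that $N$ is of finite type. Filtering by powers of $p$, we may assume that $pN=0$. After replacing $Z$ by the subscheme defined by the annihilator of $N$, we may assume that $Z$ is an $\F_p$-scheme and $C=Z_{\mathrm{red}}$.

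For an affine open $\Spec R$, let $R$ act on $\prod_{i\geq0}N(R)$ by $a\cdot(x_i)=(a^{p^i}x_i)$. Let $K(R)$ be the subgroup generated by the sequences
\[
[g,x]=(g^{p^i-1}x)_{i\geq0}\qquad(g\in R,\ x\in N(R)).
\]
It is a submodule, since $a\cdot[g,x]=[ag,ax]$.

We claim that $K(R)_h\to K(R_h)$ is bijective for $h\in R$. It is surjective because $h^l\cdot[g/h^l,x/h^l]=[g,x]$. The entries of any one element of $K(R)$ lie in a finite module over a finitely generated subring of $R$ containing $h$. This subring is Noetherian. Hence, if all the entries vanish in $N(R_h)$, a single power of $h$ kills them. This proves the claim, so $K$ is a quasi-coherent module.

The shift $\phi((x_i))=(x_{i+1})$ sends $[g,x]$ to $[g^p,g^{p-1}x]$ and defines a linear map $K\to F_*K$. The quasi-coherent module $K_\infty=\varinjlim_lF^l_*K$ is killed by the nilradical, so it is a module on $C$.

The additive map $\Delta\colon N\to K$, $x\mapsto[1,x]$, satisfies $\phi\Delta=\Delta$ and is split by the zeroth projection. Therefore $H^q(Z,N)$ injects into $\varinjlim_\phi H^q(Z,K)=H^q(C,K_\infty)$.
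\end{proof}

\begin{lem}\label{lem:gruson}
Let $C$ be a nonempty reduced qcqs $\F_p$-scheme and $c=\cd(C)$. Let $\cQ$ be a quasi-coherent module of finite type with support $C$. Then $H^c(C,M\otimes\cQ)\neq0$ for some quasi-coherent $M$.
\end{lem}

\begin{proof}
The dual $\cQ^\vee$ is quasi-coherent. Indeed, for a reduced ring $R$, multiplication by $h$ identifies the image of $R$ in $R_h$ with $hR$. So a linear map from a finite $R$-module to $R_h$ lifts to $R$ after multiplication by a power of $h$, and two lifts agree after a further such multiplication.

Let $\tau$ be the image of $\cQ^\vee\otimes\cQ\to\cO_C$, and let $\rho\geq1$ be the least dimension of a fiber of $\cQ$. Since $C$ is reduced, $\cQ$ is locally free on the open set where its fibers have dimension $\rho$. Thus they have dimension greater than $\rho$ on $C'=V(\tau)_{\mathrm{red}}$.

Choose $N$ with $H^c(C,N)\neq0$. The functor $H^c$ is right exact on quasi-coherent modules, so one of $H^c(N\otimes\cQ^\vee\otimes\cQ)$ and $H^c(N/\tau N)$ is nonzero. In the first case we are done. In the second, $\cd(C')=c$ by Lemma~\ref{lem:red}, and we replace $C$ by $C'$. This increases $\rho$, so the process stops.
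\end{proof}

\section{The exact bound}\label{sec:bound}

\begin{thm}\label{thm:bound}
Suppose that $Y$ is quasi-compact and that $f\colon X\to Y$ is quasi-separated of finite type.
\begin{enumerate}
\item $R^qf_{\CRIS,*}\cE=0$ for all $q>r(f)$ and all quasi-coherent $\cE$.
\item If $Y$ is quasi-separated and $X\neq\emptyset$, there is a quasi-coherent $\cE$ with $R^{r(f)}f_{\CRIS,*}\cE\neq0$. If $X$ has an ample invertible sheaf, then $\cE$ can be chosen invertible.
\end{enumerate}
Both assertions also hold for the small sites.
\end{thm}

Part (2) rests on the following proposition, which we prove afterwards.

\begin{prop}\label{prop:detect}
Suppose in addition that $Y$ is affine, and let $j\geq0$. There is a quasi-coherent $\cO_{\bar X}$-module $\cQ$ of finite type, with support $X_{\geq j}$, that has the following property. Let $M$ and $N$ be quasi-coherent modules on $\bar X$ and $W_n(\bar X)$, and let $\beta\colon N\to F^n_*M$ be $W_n(\cO_{\bar X})$-linear. Then there is a morphism
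\[
\lambda\colon Ru_{X/Y,*}\theta^*N\longrightarrow(M\otimes\cQ)[-j]
\]
in the derived category of abelian sheaves on $X_\et$, natural in $(N,\beta)$. The induced map $R^ju_*\theta^*N\to F^n_*(M\otimes\cQ)$ is $W_n(\cO_{\bar X})$-linear, and it is surjective if $\beta$ is.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
(1) It suffices to evaluate on affine objects $(U,T)$ such that $U$ maps into an affine open $Y'\subset Y$. Then $\cX_T\to W_n(\bar X_{Y'})$ is affine. Proposition~\ref{prop:support} and Lemma~\ref{lem:red} give
\begin{equation}\label{eq:E2}
H^a(\cX_T,R^iu_*\cE)=0\qquad\text{for }a>\cd(X_{\geq i}\times_YY').
\end{equation}
By the Leray spectral sequence, $H^q(X_U/T,\cE)=0$ for $q>r(f)$. Since $\cX_T\to T$ is qcqs, Proposition~\ref{prop:support} also shows that $R^q\pi_{X_U/T,*}\cE$ is the quasi-coherent module attached to $H^q(X_U/T,\cE)$. Now use \eqref{eq:value}.

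(2) Put $r=r(f)$. Choose $j$ and an affine open $Y'$ such that $r=j+c$, where $c=\cd(X_{\geq j}\times_YY')$. Let $\cQ$ be given by Proposition~\ref{prop:detect} over $Y'$. By Lemma~\ref{lem:gruson}, there is a quasi-coherent $M$ on $\bar X_{Y'}$ with $H^c(M\otimes\cQ)\neq0$. The open immersion $\bar X_{Y'}\to\bar X$ is quasi-compact, so $M$ extends to a quasi-coherent module on $\bar X$.

Take any surjection $N\to F^n_*M$ of quasi-coherent modules on $W_n(\bar X)$, and put $\cE=\theta^*N$ and $\cK=Ru_{X_{Y'}/Y',*}\cE$. Consider the following maps of cohomology groups on $X_{Y'}$:
\[
H^r(\tau_{\leq j}\cK)\longrightarrow H^c(\cH^j\cK)\longrightarrow H^c(M\otimes\cQ).
\]
The first is surjective, because $H^{r+1}(\tau_{<j}\cK)=0$ by \eqref{eq:E2}. The kernel of the surjection $\cH^j(\lambda)$ is a quasi-coherent module on $W_n(\bar X_{Y'})$ supported on $X_{\geq j}$. Its $H^{c+1}$ vanishes by Lemma~\ref{lem:red}, so the second map is surjective too.

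The composite factors through $H^r(\cK)$, because $\lambda$ is defined on all of $\cK$. Hence $H^r(\cK)\neq0$. This group is the module of sections of $R^rf_{\CRIS,*}\cE$ on $(Y',Y')$.

If $L$ is ample on $X$, we can take $N$ to be a direct sum of Teichm\"uller lifts of powers of $L|_{\bar X}$. The functor $N\mapsto H^c(R^ju_*\theta^*N)$ commutes with direct sums. So the second map above is nonzero on one summand, and the same argument applies to that summand.

The object $(Y',Y')$ belongs to the small site, so both proofs apply there.
\end{proof}

\begin{cor}\label{cor:values}
Let $Y$ be quasi-compact and $X$ nonempty. If $f$ is proper, then $r(f)$ is the largest dimension of a fiber of $\Spec_X\Sym\omega^1_{X/Y}\to Y$. If $f$ is affine of finite type, then $r(f)=\max_xe(x)$.
\end{cor}

\begin{proof}
The affine case is clear. For proper $C\to Y$, the number $\cd(C/Y)$ is the largest fiber dimension. One inequality is \cite[0E7D]{SP}, and the other follows from Serre duality on a fiber. Finally, the fiber of the tangent scheme over $y$ has dimension $\max_j(j+\dim(X_{\geq j})_y)$.
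\end{proof}

We turn to Proposition~\ref{prop:detect}. Write $\Gamma=\bigoplus_j\Gamma^j$ for the divided power algebra of a module.

\begin{construction}\label{con:ver}
Let $I$ be an ideal of a ring $R$, and let $B$ be an $R/I$-algebra of characteristic $p$. The PD-envelope of $I$, relative to the zero PD-ideal, is
\[
D_R(I)=\Gamma_R(I)/(g^{[1]}-g:g\in I);
\]
see the proof of \cite[Thm.~3.19]{BO}. There is an $R$-algebra homomorphism
\[
\Ver\colon D_R(I)\to\Gamma_B\bigl(F^*(I\otimes_RB)\bigr),\qquad
g^{[m]}\mapsto\begin{cases}(F^*g)^{[m/p]}&\text{if }p\mid m,\\0&\text{otherwise.}\end{cases}
\]
Indeed, the series $E_g(t)=\sum_m(F^*g)^{[m]}t^{pm}$ satisfy $E_{g+g'}=E_gE_{g'}$, $E_{ag}(t)=E_g(at)$, and $E_g(t+t')=E_g(t)E_g(t')$. These are the defining relations of $\Gamma_R(I)$. Moreover, $g^{[1]}$ and $g$ both map to zero.

Now let $V\to Z$ be an immersion of log schemes over $\bar Y$, where $\bar Y$ has the zero PD-ideal. Let $D$ be the PD-envelope and put $\cN_D=\cJ_D/\cJ_D^{[2]}$. Locally, factor the immersion as an exact closed immersion $V\hookrightarrow Z'$ with ideal $I$, followed by a log \'etale morphism. Then $D$ is the ordinary PD-envelope of $I$, and $\cN_D=I/I^2$. We obtain a ring homomorphism
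\[
\Ver\colon\cO_D\to\Gamma_{\cO_V}(F^*\cN_D).
\]
It is independent of $Z'$ and functorial in $(V,Z)$. To see both, take a morphism $(V_2,Z_2)\to(V_1,Z_1)$ and factor $V_2\to Z_2'\times_{Z_1}Z_1'$ in the same way. The resulting log scheme maps to $Z_1'$, and near $V_2$ it is strict and \'etale over $Z_2'$. So the assertion follows from the functoriality for rings.

Write $\Ver_j$ for the component of degree $j$. If $a\in\cO_D$ has image $a_0\in\cO_V$, then $\Ver(a^p)=a_0^p$. Hence $\Ver_j(a^pb)=a_0^p\Ver_j(b)$.
\end{construction}

On the small crystalline site of $\bar X/\bar Y$, define a sheaf $\cG_M$ by
\[
(\cG_M)_{(V,Q)}=M|_V\otimes_{\cO_V}\Gamma^j\bigl(F^*(\cJ_Q/\cJ_Q^{[2]})\bigr).
\]
Let $V$ be \'etale over $\bar X$, with an exact closed immersion into a smooth $Z$ over $\bar Y$. Put $N_0=\cN_D$ and $N_1=\omega^1_{Z/\bar Y}|_V$. The cokernel of $d\colon N_0\to N_1$ is $\omega^1_{V/\bar Y}$.

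Let $p_0,\dots,p_\nu\colon D(\nu)\to Z$ be the projections. For $t\in M_Z$, define $\xi_l(t)\in\cJ_{D(\nu)}$ by $p_l^*t=(1+\xi_l(t))\,p_{l-1}^*t$. By Lemma~\ref{lem:local}(2),
\[
\cN_{D(\nu)}=p_0^*N_0\oplus N_1^{(1)}\oplus\dots\oplus N_1^{(\nu)},
\]
where $N_1^{(l)}$ is a copy of $N_1$ in which $\dlog t$ corresponds to $\xi_l(t)$.

\begin{lem}\label{lem:gamma}
The normalized complex of $(\cG_M)_{D(\bullet)}$ vanishes in degrees greater than $j$. Its term of degree $j$ is $M\otimes(F^*N_1)^{\otimes j}$, and its $j$th cohomology is the quotient $M\otimes F^*\omega^j_{V/\bar Y}$.
\end{lem}

\begin{proof}
Each codegeneracy kills one summand $N_1^{(l)}$ and renumbers the others. So the normalized term of degree $\nu$ is the sum of the modules
\[
M\otimes\Gamma^{a_0}(F^*N_0)\otimes\Gamma^{a_1}(F^*N_1)\otimes\dots\otimes\Gamma^{a_\nu}(F^*N_1)
\]
with $\sum a_l=j$ and $a_1,\dots,a_\nu\geq1$. This proves the first two assertions.

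In degree $j-1$, either $a_0=1$, or exactly one $a_l$ equals $2$. The zeroth coface sends $g\in N_0$ to $g+(dg)^{(1)}$. For $1\leq l\leq j-1$, the $l$th coface sends $z^{(l)}$ to $z^{(l)}+z^{(l+1)}$. Thus, up to sign, the differential into degree $j$ is given on the two kinds of summands by
\[
g\otimes w\mapsto dg\otimes w,\qquad w\otimes z^{[2]}\otimes w'\mapsto w\otimes z\otimes z\otimes w'.
\]
Its cokernel is $M\otimes\bigwedge^jF^*(N_1/dN_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Put $\cQ=R^ju_*\cG_{\cO_{\bar X}}$. By Lemma~\ref{lem:gamma}, this $\cO_{\bar X}$-module is \'etale locally isomorphic to $F^*\omega^j_{\bar X/\bar Y}$. So it is quasi-coherent of finite type with support $X_{\geq j}$. The lemma also shows that $R^ju_*\cG_M=M\otimes\cQ$ and that $R^iu_*\cG_M=0$ for $i>j$. Truncation therefore gives a morphism
\begin{equation}\label{eq:trunc}
Ru_*\cG_M\to(M\otimes\cQ)[-j].
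\end{equation}

Choose an \'etale cover $X^0\to X$ with an exact closed immersion into a smooth $Z$ over $Y$. Let $a\colon X^\bullet\to X$ be the \v{C}ech nerve. Let $D^\nu$ be the PD-envelope of $X^\nu$ in $Z^{\nu+1}$, and let $\bar D^\nu$ be the corresponding envelope over $\bar Y$. The simplicial object $(X^\bullet,D^\bullet)$ is the \v{C}ech nerve of a cover of the final object of the crystalline topos, and likewise over $\bar Y$. Cohomological descent gives
\[
Ru_*\theta^*N=Ra_*\bigl((\theta^*N)_{D^\bullet}\bigr),\qquad Ru_*\cG_M=Ra_*\bigl((\cG_M)_{\bar D^\bullet}\bigr).
\]
Consider the maps
\begin{equation}\label{eq:map}
\cO_{D^\nu}\otimes_\theta N\to(\cG_M)_{\bar D^\nu},\qquad b\otimes z\mapsto\beta(z)\otimes\Ver_j(b|_{\bar D^\nu}).
\end{equation}
They are well defined and $W_n(\cO_{\bar X})$-linear, because $\theta(a_0,\dots,a_{n-1})=\tilde a_0^{p^n}$ in characteristic $p$. They are compatible with the simplicial structure by the functoriality of $\Ver$. We obtain a morphism $Ru_*\theta^*N\to Ru_*\cG_M$. Let $\lambda$ be its composite with \eqref{eq:trunc}.

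Restricting along the diagonals $X^0\to X^\nu$ shows that, on $X^0$, this morphism is given by formula \eqref{eq:map} on the \v{C}ech--Alexander complexes of $X^0\hookrightarrow Z$. In particular $\cH^j(\lambda)$ is linear.

For surjectivity, take local sections $t_1,\dots,t_j$ of $M_Z$ and $z$ of $N$. The logarithm
\[
\log(1+\xi)=\sum_{i\geq1}(-1)^{i-1}(i-1)!\,\xi^{[i]}
\]
is a finite sum and turns products into sums. Hence each $\log(1+\xi_1(t_l))$ is a normalized $1$-cocycle. Their cup product with $z$ is the $j$-cocycle
\[
\prod_{l=1}^j\log\bigl(1+\xi_l(t_l)\bigr)\otimes z.
\]
In characteristic $p$ the logarithm stops at $i=p$, and $(p-1)!=-1$. So $\Ver$ sends the $l$th factor to $-F^*\xi_l(t_l)$. The cocycle therefore maps to
\[
(-1)^j\beta(z)\otimes F^*\dlog t_1\otimes\dots\otimes F^*\dlog t_j.
\]
If $\beta$ is surjective, these elements locally generate $M\otimes(F^*N_1)^{\otimes j}$ as an abelian sheaf. Lemma~\ref{lem:gamma} completes the proof.
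\end{proof}

\section{Base change for arbitrary sheaves}\label{sec:bc}

Let $\Sigma'^\sharp\to\Sigma^\sharp$ be a morphism of fine log PD-schemes, $Y'$ a log $\Sigma'^\sharp$-scheme, and $g\colon Y'\to Y$ a compatible morphism. Put $X'=X\times_YY'$, with projections $f'$ to $Y'$ and $g'$ to $X$.

\begin{thm}\label{thm:bc}\hfill
\begin{enumerate}
\item Suppose that $f$ is integral, and that either $\cJ_{\Sigma'}\cO_{Y'}=\cJ_\Sigma\cO_{Y'}$ or $f$ is smooth. Then $g^*_\CRIS Rf_{\CRIS,*}\cF\to Rf'_{\CRIS,*}g'^*_\CRIS\cF$ is a quasi-isomorphism for every bounded below complex $\cF$ of abelian sheaves.
\item If $f$ is smooth and not integral, this fails for some $\cF$ and some $g$ with $\Sigma'^\sharp=\Sigma^\sharp$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Let $(U',T')$ be an affine object of $(Y'/\Sigma')_\CRIS$. Let $U$ be the scheme $U'$ with the log structure pulled back from $Y$. Let $T$ be the scheme $T'$ with the log structure $M_U\times_{M_{U'}}M_{T'}$. By \cite[Prop.~4.4]{DMS}, the value of an inverse image on $(U',T')$ is the value of the original sheaf on $(U,T)$.

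The same construction for $g'$ defines a functor
\[
\Phi\colon(X'_{U'}/T')_\CRIS\to(X_U/T)_\CRIS.
\]
By \eqref{eq:value}, the value of the base change map on $(U',T')$ is the map
\[
R\pi_{X_U/T,*}\cF\to R\pi_{X'_{U'}/T',*}(\cF\circ\Phi).
\]
Since $f$ is integral, $X_U$ and $X'_{U'}$ have the same underlying scheme.

Suppose that $\cJ_{\Sigma'}\cO_{Y'}=\cJ_\Sigma\cO_{Y'}$. Then $T^\sharp$ and $T'^\sharp$ have the same PD-ideal. For $(V,Q)$ in $(X_U/T)_\CRIS$, the morphism $Q\to T$ is integral, because its maps on the stalks of $\overline M$ are those of $f$. So $\Psi(V,Q)=(V\times_UU',Q\times_TT')$ has the same underlying schemes as $(V,Q)$, and it is an object of $(X'_{U'}/T')_\CRIS$.

The natural maps $\mathrm{id}\to\Psi\Phi$ and $\Phi\Psi\to\mathrm{id}$ are the identity on underlying schemes. They are isomorphisms on $\overline M$, which can be computed on the closed subscheme. Since the log structures are integral, these maps are isomorphisms. Thus $\Phi$ is an equivalence of sites over $T_\et$, and the assertion follows.

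Suppose instead that $f$ is smooth. It suffices to compare the two complexes $Ru_*$ locally on $X_U$. There we may lift $X_U$ to a smooth $Z$ over $T$ \cite[Lem.~2.3.14]{NS}. The morphism $Z\to T$ is integral, hence flat \cite[Cor.~4.5]{Kato}. So $Z$ and $Z\times_TT'$ are their own PD-envelopes, and they have the same underlying scheme. By Lemma~\ref{lem:local}(2), the envelopes $D(\nu)$ on the two sides are given by the same PD-polynomial algebras over $\cO_Z$, and they correspond under $\Phi$. Hence the two \v{C}ech--Alexander complexes coincide.
\end{proof}

For the converse, recall that a section $m$ of $\overline M_V$ defines an invertible crystal $\cL_m$ on $V$ with a global section $s_m$. On a thickening $Q$, the lifts of $m$ to $M_Q$ form an $\cO_Q^\times$-torsor, and $\cL_m$ is the dual of the associated line bundle. The section $s_m$ is given by the structure map $\alpha\colon M_Q\to\cO_Q$.

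\begin{lem}\label{lem:nonint}
Suppose that $f$ is smooth and not integral. Then there exist
\begin{itemize}
\item a strict geometric point $\bar y=\Spec k\to Y$, with $k$ algebraically closed;
\item a fine log scheme $T'$ over $\bar y$ with underlying scheme $\Spec k[\epsilon]/(\epsilon^2)$, whose closed point we call $Y'$;
\item an \'etale $X$-scheme $V$, a section $m$ of $\overline M_V$, and an open and closed subscheme $W\subset V_{\bar y}$,
\end{itemize}
with the following properties. Put $W'=W\times_{\bar y}Y'$, and give $(\epsilon)$ the divided powers with $\epsilon^{[i]}=0$ for $i\geq2$. Then $s_m$ is nonzero on $(W',W')$, while $\epsilon s_m=0$ on $(W'/T')_\CRIS$.
\end{lem}

\begin{proof}
Choose $\bar x=\Spec k\to X$, with image $\bar y$, such that the map $h\colon\Lambda=\overline M_{Y,\bar y}\to P=\overline M_{X,\bar x}$ is not integral. Put $\Lambda^+=\Lambda\smallsetminus\{0\}$. By \cite[Prop.~4.1]{Kato}, there is a relation
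\begin{equation}\label{eq:relation}
h(q_1)+m_1=h(q_2)+m_2
\end{equation}
for which no $q_3,q_4\in\Lambda$ satisfy both $m_1\in h(q_3)+P$ and $q_1+q_3=q_2+q_4$. In particular $q_1\notin q_2+\Lambda$.

If $m_1=h(q)+m_1'$ with $q\in\Lambda^+$, then replacing $(q_1,m_1)$ by $(q_1+q,m_1')$ gives another such relation. Since $h$ is local and $P$ is fine and sharp, this can be done only finitely often. So we may assume that $m_1\notin h(\Lambda^+)+P$.

Let $\Lambda'\subset\Lambda\oplus\N$ be generated by $\Lambda$, $a=(q_1,1)$, and $b=(q_2,1)$. Since $q_1\notin q_2+\Lambda$, the element $a$ is irreducible and different from $b$. So there is a homomorphism from $\Lambda'$ to the multiplicative monoid of $k[\epsilon]/(\epsilon^2)$ that sends $a$ to $\epsilon$ and all other nonzero elements to $0$. It defines $T'$. A splitting $M_{\bar y}=k^\times\oplus\Lambda$ defines $T'\to\bar y$.

Let $V$ be an \'etale neighborhood of $\bar x$ on which the four elements and the relation \eqref{eq:relation} are defined. Put $m=m_1$, and let $W$ be the connected component of $\bar x$ in $V_{\bar y}$. On $W'$ we have $a+q_2=b+q_1$, and hence $a+m_1=b+m_2$ in $\overline M_{W'}$. Since $\alpha(a)=\epsilon$ and $\alpha(b)=0$, this gives $\epsilon s_m=0$ on every thickening over $T'$.

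Let $B$ be an Artinian quotient of $k[P]/(h(\Lambda^+))$ by a monomial ideal, chosen so that the monomial $m_1$ is nonzero in $B$. With the log structure given by $P$, the scheme $\Spec B$ is an exact nilpotent thickening of $\bar x$ over $\bar y$. By smoothness, $\bar x\to W$ extends to $\Spec B\to W$.

Enlarge the log structure on $\Spec B$ to $P\oplus\N$, sending the new generator to $0$. The inclusion $\Lambda'\subset\Lambda\oplus\N$ then gives a morphism to $Y'$ over $\bar y$, and so a morphism to $W'$. The pullback of $s_m$ is the monomial $m_1$ up to a unit, so it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bc}(2)]
Use the notation of Lemma~\ref{lem:nonint}, and let $\kappa\colon V\to X$ be the given morphism. We take $\cF=R\kappa_{\CRIS,*}\cL_m$. Base change holds for $\kappa$ by (1). If it held for $f$ and $\cF$, it would therefore hold for $f\kappa$ and $\cL_m$.

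Evaluate on $(Y',T')$. The corresponding $T$ is $\Spec k[\epsilon]/(\epsilon^2)$ with the log structure pulled back from $\bar y$. We would find that
\[
H^0(W/T,\cL_m)\to H^0(W'/T',\cL_m)
\]
is injective. But it kills $\epsilon s_m$, which is nonzero on $(W,W\times_{\bar y}T)$.
\end{proof}

\section{Direct images of perfect complexes}\label{sec:perf}

\begin{thm}\label{thm:perf}
Suppose that the reduction of $f$ modulo $\cJ_\Sigma$ is smooth, integral, and proper. Then $Rf_{\CRIS,*}\cE$ is perfect for every perfect complex $\cE$. If $\cE$ has Tor-amplitude in $[a,b]$ and the fibers of $f$ have dimension at most $d$, then $Rf_{\CRIS,*}\cE$ has Tor-amplitude in $[a,b+2d]$. These assertions also hold for the small sites.
\end{thm}

The hypothesis is stable under base change, so this proves (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}(3). As in \cite{Fal} and \cite[\S9]{DMS}, we pass to a Frobenius twist.

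\begin{proof}
Let $(U,T)$ be an affine object, $T=\Spec A$, and put $K_T=R\Gamma(X_S/T,\cE)$. The morphism $X_S\to S$ is smooth, integral, and proper. An affine open $V\subset X_S$ lifts to an affine smooth $Z$ over $T$ \cite[Lem.~2.3.14]{NS}. The lift is integral and hence flat over $T$, so $D=Z$.

By Lemma~\ref{lem:local}(3), $R\Gamma(V/T,\cE)$ has a finite filtration with graded pieces $R\Gamma(Z,\cE_Z\otimes\omega^i_{Z/T})[-i]$. These have finite Tor-dimension over $A$ and commute with derived base change. By Mayer--Vietoris, $K_T$ has finite Tor-dimension, and $K_T\Lt_A\cO(T')\cong K_{T'}$ for every affine object $(U',T')$ over $(U,T)$. So the restriction of $Rf_{\CRIS,*}\cE$ over $(U,T)$ is the pullback of $K_T$. It remains to show that $K_T$ is perfect with the stated amplitude.

Put $T_1=\Spec A/p$. Modulo $p$, the morphisms $\theta$ factor through $\bar X$ and $\bar Y$. Define
\[
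\cX_1=\bar X\times_{\bar Y,\theta}T_1,\qquad\cK=Ru_*(\cE\Lt_\cO\cO/p).
\]
Then $\cX_1$ is flat, proper, and of finite presentation over $T_1$, and $\cK$ is a complex of $\cO_{\cX_1}$-modules.

For $V$ and $Z$ as above, put $Z_1=Z\times_TT_1$, and let $V_1\subset\cX_1$ be the open corresponding to $V$. The morphism $\phi\colon Z_1\to V_1$ is the $n$th relative Frobenius, so it is finite. By Lemma~\ref{lem:local}(3), $\cK|_{V_1}$ has a finite filtration with graded pieces
\begin{equation}\label{eq:pieces}
\phi_*\bigl(\cE_Z\Lt_{\cO_Z}\omega^i_{Z_1/T_1}\bigr)[-i].
\end{equation}
Comparing the two filtrations and using the flatness of $Z$, we get $K_T\Lt_AA/p\cong R\Gamma(\cX_1,\cK)$.

The module $\phi_*\cO_{Z_1}$ is pseudo-coherent. Indeed, $\phi$ descends to a finite morphism between flat schemes of finite type over a Noetherian subring of $A/p$. There the module has a resolution by finite free modules, and by flatness this resolution stays exact after base change.

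Perfect complexes on the affine scheme $Z_1$ lie in the thick subcategory generated by $\cO_{Z_1}$. Hence the complexes \eqref{eq:pieces}, and therefore $\cK$, are pseudo-coherent. Direct image under a flat proper morphism of finite presentation preserves pseudo-coherence \cite[0CSD]{SP}. So $K_T\Lt_AA/p$ is pseudo-coherent and of finite Tor-dimension, that is, perfect. Since $p$ is nilpotent, $K_T$ is perfect \cite[07LU]{SP}.

Finally, let $k$ be a residue field of $A$. The rank of $\omega^1_{Z/T}$ is the relative dimension of $Z$, which is at most $d$. By \eqref{eq:pieces}, $\cK\Lt_{A/p}k$ has quasi-coherent cohomology in degrees $[a,b+d]$ on a scheme of dimension at most $d$. So $K_T\Lt_Ak$ has cohomology in degrees $[a,b+2d]$.
\end{proof}

\begin{rem}\label{rem:blowup}
The proof uses integrality only through the flatness of the lifts $Z\to T$. Take $\Sigma=\Spec\F_p$ and $Y=(\Spec\F_p,\N^2)$, with generators $s$ and $t$ mapping to zero. Let $X$ be the fine log blow-up of the ideal $(s^p,t^p)$. This morphism is log \'etale and proper, and it is not integral. On every PD-thickening $T$, the functions $s^p$ and $t^p$ vanish, so locally on $T$ the lift of $X$ is $\mathbf P^1_T$. Hence $Rf_{\CRIS,*}$ preserves perfect complexes. Thus one has to allow base changes in Theorem~\ref{thm:main}(3)(b).
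\end{rem}

\section{The converse to the perfectness theorem}\label{sec:converse}

\begin{thm}\label{thm:converse}
Let $f$ be of finite presentation. Suppose that $Rf'_{\CRIS,*}$ preserves perfect complexes for every morphism $Y'\to Y$ of fine log $\Sigma^\sharp$-schemes. Then the reduction of $f$ modulo $\cJ_\Sigma$ is smooth, proper, and integral.
\end{thm}

We may assume, and do so throughout this section, that $Y$ is affine and $\cJ_\Sigma\cO_Y=0$. For a strict morphism $S=\Spec A\to Y$, the pair $(S,S)$ is an object of $(Y/\Sigma)_\CRIS$ with zero PD-ideal. Put $\cK=Ru_{X_S/S,*}\cO$. By Proposition~\ref{prop:support}, this is a bounded complex on $\cX_S$ with quasi-coherent cohomology. We view it on the Zariski site. Its stalk at $x$ vanishes in degrees greater than $e(x)$. Let $H(x)$ be the fiber of $\cH^{e(x)}\cK$ at $x$, a vector space over the residue field of $\cX_S$ at $x$.

\begin{lem}\label{lem:fiber}
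The space $H(x)$ is nonzero. If $X_S\to S$ is not smooth at $x$, it is infinite-dimensional.
\end{lem}

\begin{proof}
Take $(V,v)\hookrightarrow Z$ and $t_1,\dots,t_e$ as in Lemma~\ref{lem:minimal}. Let $(R,\fm)$ be the local ring of $Z$ at $v$, let $I\subset R$ be the ideal of $V$, and put $D=D_R(I)$. Let $\partial_1,\dots,\partial_e$ be the commuting derivations dual to the $\dlog t_i$. By Lemma~\ref{lem:local}, the stalk of $\cH^e\cK|_V$ at $v$ is $D/\sum_i\partial_iD$.

Let $y\in S$ be the image of $x$. Let $R'\subset R/\fm_yR$ be the subring generated by $k(y)$ and the $p$th powers. It is local; call its maximal ideal $\fm'$ and its residue field $k'$. Put $E=D/(\fm_y,\fm')D$. The $\partial_i$ act $k'$-linearly on $E$. The structure sheaf of $\cX_S$ acts on $E$ through $k'$. So it suffices to prove both assertions for the $k'$-vector space $E/\sum_i\partial_iE$.

We claim that $\partial_i^p=\partial_i$ on $E$. We work modulo $p$ and use Jacobson's identity
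\[
(\partial+a)^p=\partial^p+a^p+\partial^{p-1}(a)
\]
for a derivation $\partial$ and multiplication by $a$. It shows that if $(\partial,\delta)$ is a log derivation, then so is $(\partial^p,\delta^p+\partial^{p-1}\delta)$, where $\delta^p(t)=\delta(t)^p$. For $\partial=\partial_i$, these two log derivations agree on $t_1,\dots,t_e$. Hence $\partial_i^p=\partial_i$ on $R/p$. Applying the identity to the series $\sum_mg^{[m]}\tau^m$, whose logarithmic derivative is $\tau\partial_ig$, now gives
\[
(\partial_i^p-\partial_i)(g^{[m]})=(\partial_ig)^p\,g^{[m-p]}\qquad(g\in I),
\]
where negative divided powers are zero. By Lemma~\ref{lem:minimal}, $\partial_ig\in\fm$. So the right side vanishes in $E$, which proves the claim.

The simultaneous eigenspaces of the $\partial_i$ thus make $E=\bigoplus_{w\in\F_p^e}E_w$ a graded ring, and $E/\sum_i\partial_iE=E_0$. Construction~\ref{con:ver} gives a ring homomorphism
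\[
\Ver\colon E\to\Gamma_{R/\fm}\bigl(F^*(I/\fm I)\bigr).
\]
Hence $1\neq0$ in $E$, and so $E_0\neq0$. Every $p$th power in $E$ lies in $k'$, so $E$ is local and its maximal ideal $\mathfrak M$ is nil.

Suppose that $E_0$ is finite-dimensional. Then $\mathfrak M\cap E_0$ is nilpotent. Any sequence of $p^e$ elements of $\F_p^e$ has a nonempty subsequence with sum zero. Therefore the ideal $\mathfrak n$ generated by the homogeneous nonunits of $E$ is nilpotent. Each $E_w$ is either contained in $\mathfrak n$ or is a unit multiple of $E_0$, so $E/\mathfrak n$ is finite-dimensional. It follows that $\mathfrak M$ is nilpotent.

If $g\in I\smallsetminus\fm I$, then $\Ver(g^{[p]}g^{[p^2]}\cdots g^{[p^l]})$ is a nonzero multiple of $(F^*g)^{[1+p+\dots+p^{l-1}]}$ for every $l$. This is impossible when $\mathfrak M$ is nilpotent, so $I=\fm I$. Since the ideal of $V$ is finitely generated, $V=Z$ near $v$. Thus $X_S\to S$ is smooth at $x$.
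\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We use two facts about a qcqs scheme. Its quasi-coherent derived category has a perfect generator, and every perfect complex lies in the thick subcategory generated by any such generator \cite[Thms.~2.1.2, 3.1.1]{BV}. Moreover, every closed subset with quasi-compact complement is the support of a perfect complex \cite[Lem.~3.4]{Th}.

Let $G_0$ be a perfect generator on $W_n(\bar X)$. The projection $\rho\colon\cX_S\to W_n(\bar X)$ is affine, so $L\rho^*G_0$ is a generator on $\cX_S$. By the projection formula,
\[
R\Gamma(\cX_S,L\rho^*G_0\Lt\cK)=R\Gamma(X_S/S,L\theta^*G_0).
\]
The right side is perfect over $A$ by the hypothesis and \eqref{eq:value}. Consequently
\begin{equation}\label{eq:all}
R\Gamma(\cX_S,G\Lt\cK)\text{ is perfect over $A$ for every perfect $G$ on }\cX_S.
\end{equation}
We also note that if $G_x\neq0$, then the top cohomology of $G_x$ is a nonzero finite module. So the top cohomology of $(G\Lt\cK)_x$ surjects onto $H(x)$.

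\smallskip
\emph{Smoothness.} The non-smooth locus of $f$ is closed. If it is nonempty, it contains a point $x$ that is closed in its fiber $X_y$. Take $A=\cO_{Y,y}$. By finite presentation, $X_S\to S$ is not smooth at $x$.

Choose a quasi-compact open of $\cX_S$ that meets the closed fiber exactly in the complement of $x$. Let $G$ be a perfect complex whose support is the complement of this open. Then $G\Lt\cK\Lt_Ak(y)$ is supported at the closed point $x$, so
\[
R\Gamma(\cX_S,G\Lt\cK)\Lt_Ak(y)=(G\Lt\cK)_x\Lt_Ak(y).
\]
The top cohomology of this complex surjects onto $H(x)$, which is infinite-dimensional by Lemma~\ref{lem:fiber}. This contradicts \eqref{eq:all}.

\smallskip
\emph{Properness.} Let $A$ be a valuation ring over $Y$ with fraction field $L$, and let $\eta\in X_S(L)$. We must show that $\eta$ extends to exactly one section. Let $C\subset X_S$ be the reduced closure of $\eta$. Its nonempty affine opens are spectra of finitely generated $A$-subalgebras of $L$, so they have the form $\Spec A[1/g]$. Hence the image of $C$ in $S$ has this form, and so does the locus where two extensions of $\eta$ agree.

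If $g$ is a nonzero nonunit, put $\mathfrak p=\sqrt{gA}$ and $\mathfrak q=\bigcap_ig^iA$. Then $(A/\mathfrak q)_{\mathfrak p}$ is a valuation ring of rank one. Its generic point lies in $\Spec A[1/g]$ and its closed point does not. So any failure of existence or uniqueness already occurs in rank one, and we assume that $A$ has rank one.

Now $C=\{\eta,x_1,\dots,x_l\}$, where the $x_i$ are the closed points of the extensions of $\eta$. The space $\cX_S$ is Noetherian, so there is a perfect $G$ with support $C$. Put $N=G\Lt\cK$. By Lemma~\ref{lem:fiber}, some $H^q(N_\eta)$ is a nonzero $L$-vector space.

By \eqref{eq:all}, the cohomology modules of $R\Gamma(\cX_S,N)$ are finitely presented over $A$. They are therefore finite sums of modules $A/aA$, and they have no nonzero divisible submodule. If $l=0$, then $R\Gamma(\cX_S,N)=N_\eta$, a contradiction.

Suppose that $l\geq2$. Since $f$ is smooth, $\cK$ is the de Rham complex of $X_S$. So $N$ has a finite filtration whose graded pieces are direct images of perfect complexes on $X_S$ supported on $C$. Finitely presented algebras over a valuation ring are coherent \cite[Thm.~7.3.3]{Gl}. Near $x_i$, the cohomology sheaves of these perfect complexes are thus finitely presented and killed by a power of the ideal of the section through $x_i$. Their stalks at $x_i$ are then finitely presented over $A$, and so is $H^q(N_{x_i})$.

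Cover $C$ by the opens $\{\eta,x_i\}$. The Mayer--Vietoris sequence
\[
\bigoplus_{i=1}^lH^q(N_{x_i})\to H^q(N_\eta)^{\oplus(l-1)}\to H^{q+1}(\cX_S,N)
\]
has a finitely generated first term, and its middle term is not finitely generated. So the image of the second map is a nonzero divisible submodule, again a contradiction. Therefore $l=1$.

\smallskip
\emph{Integrality.} Suppose that $f$ is not integral, and use the notation of Lemma~\ref{lem:nonint}. Let $X'=X\times_YY'$. Choose a closed point $w\in W'$ at which the germ of $s_m$ is nonzero, and let $x\in X'$ be its image. Shrink $W'$ to an affine neighborhood $\Spec B$ of $w$ that contains no other point above $x$. Let $\kappa\colon W'\to X'$ be the resulting \'etale morphism.

Let $g_1,\dots,g_l$ generate the maximal ideal of $w$. Let $\cE_1$ be the tensor product of $\cL_m$ with the Koszul complex on $\theta([g_1]),\dots,\theta([g_l])$, where the brackets denote Teichm\"uller representatives. This is a perfect complex on $(W'/\Sigma)_\CRIS$ that is acyclic away from $w$. Put $\cE=R\kappa_{\CRIS,*}\cE_1$.

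The diagonal of $W'\times_{X'}W'$ is open and closed, and it contains every point lying over $w$ under either projection. By base change along $\kappa$, we get $\kappa_\CRIS^*\cE=\cE_1$. Also, $\cE$ vanishes on $X'\smallsetminus\{x\}$. So $\cE$ is perfect, and by hypothesis $Rf'_{\CRIS,*}\cE$ is perfect.

Let $Z$ be the open of $W\times_{\bar y}T'$ that lifts $W'$. It is smooth over $T'$. It is its own PD-envelope, because divided powers on a principal ideal always extend \cite[Prop.~3.15]{BO}. Let $K$ be the total complex of sections of the de Rham complex of $\cE_1$ on $Z$. The values of $Rf'_{\CRIS,*}\cE$ on $T'$ and $Y'$ are $K$ and $K/\epsilon K$. By perfectness,
\[
K\Lt_{k[\epsilon]/(\epsilon^2)}k\longrightarrow K/\epsilon K
\]
is a quasi-isomorphism.

Tensoring $K$ with $0\to k\xrightarrow{\epsilon}k[\epsilon]/(\epsilon^2)\to k\to0$ gives a triangle that maps to $\epsilon K\to K\to K/\epsilon K$. Comparing the two shows that $\epsilon\colon K/\epsilon K\to\epsilon K$ is a quasi-isomorphism. Its kernel is therefore acyclic. If $I$ is the kernel of $\epsilon\colon B\to\cO(Z)$, this kernel is the Koszul complex of $g_1^{p^n},\dots,g_l^{p^n}$ acting on
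\[
K'=I\cL_m\otimes_B\omega^\bullet_{W'/Y'}.
\]
Let $B$ act on $K'$ through $F^n$. Then $K'$ is a bounded complex of finite modules over the Noetherian ring $B$, so $K'_w$ is acyclic by Nakayama's lemma. But $s_m$ is horizontal and $\epsilon s_m=0$ on $Z$, so $s_m$ defines a nonzero element of $H^0(K'_w)$. This contradiction shows that $f$ is integral.
\end{proof}

\end{document}
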